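\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
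\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\crit}{crit}

\begin{document}
\title{Borcea--Voisin mirror symmetry in all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea and Voisin built Calabi--Yau threefolds from an elliptic curve and a K3 surface with involution, and proposed mirrors for 63 of the resulting families. We prove the genus zero mirror conjecture for all 63 families and in all moduli. The quantum connection of a Borcea--Voisin orbifold, including every twisted direction, is the Gauss--Manin connection of the universal deformation of its mirror. The same holds for the smooth threefold after analytic continuation. We write down the universal deformation explicitly and show that its periods are Hadamard products of periods of the two factors. The method also gives a mirror theorem for Borcea's fourfolds.
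\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry predicts that the rational curves on a Calabi--Yau threefold are counted by the periods of a second threefold. In its standard form, the prediction is an isomorphism between two variations of Hodge structure. The A--model is defined by genus zero Gromov--Witten (GW) invariants and depends on $h^{1,1}$ K\"ahler parameters. The B--model is the cohomology $H^3$ of the universal deformation of the mirror.

One of the earliest constructions of candidate mirror pairs is due to Borcea \cite{Bo} and Voisin \cite{Vo}. Let $S$ be a K3 surface with a nonsymplectic involution $\iota$, and let $E$ be an elliptic curve. The \emph{Borcea--Voisin (BV) orbifold} is
\[
\cX=[(S\times E)/(\iota,-1)],
\]
and the \emph{BV threefold} $X$ is its crepant resolution. The deformation type is determined by the invariant lattice $M\subset H^2(S,\ZZ)$. Nikulin \cite{Ni} found 75 types. For 63 of them there is a splitting $M^\perp=U\oplus\check M$, with $U$ the hyperbolic plane, and the proposed mirror is the BV threefold $\check X$ of type $\check M$. If $M$ has rank $r$ and $\iota$ fixes $N$ curves, then
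\[
h^{1,1}(X)=h^{2,1}(\check X)=(r+1)+4N.
\]

The first $r+1$ parameters come from the two factors, and Voisin's mirror map matches them. Along these parameters the GW potential of $\cX$ is a cubic polynomial. The curve counts appear only when the other $4N$ parameters vary. On the A--side these are the twisted sectors. On the B--side they are the deformations of $\check X$ that destroy the quotient structure. Neither is described by the original construction, and in general they are not visible in a toric ambient space.

Our main result proves the mirror conjecture in all $r+1+4N$ parameters.

\begin{customthm}{1}\label{thm1}
Let $M$ be any of the 63 types with a mirror. The genus zero potential of $\cX$ converges near the large radius limit in $H^2_{CR}(\cX,\CC)$. Each untwisted point near this limit has a neighborhood in $H^2_{CR}(\cX,\CC)$ that is the base of a universal deformation of the threefold $\check X$ given by Voisin's mirror map. Over this neighborhood, the quantum connection on the even Chen--Ruan cohomology of $\cX$ is isomorphic to the Gauss--Manin connection on $H^3$. The isomorphism preserves the Hodge filtrations and, up to a constant, the polarizations.
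\end{customthm}

The mirror family is explicit. Write the mirror K3 surface as a double cover of a surface $\check Y$ branched along $b\in H^0(\check Y,-2K)$, and write the mirror elliptic curve as a double cover of $\PP^1$ branched at $\zeta_1,\dots,\zeta_4$. The universal deformation of $\check X$ is a simultaneous resolution of
\begin{equation}\label{e:intro}
v^2=\prod_{j=1}^4(\zeta-\zeta_j)\cdot\Big(b+\sum_{j=1}^4\frac{a_j^2}{\zeta-\zeta_j}\Big),\qquad a_1,\dots,a_4\in H^0(\check Y,-K).
\end{equation}

Our second result transfers the theorem to the smooth threefolds that Borcea and Voisin considered.

\begin{customthm}{2}\label{thm2}
For the same 63 types, the genus zero potential of $X$ converges near the large radius limit in $H^2(X,\CC)$. After analytic continuation and an affine change of variables, it equals that of $\cX$ up to terms of degree at most two. Hence the A--model variation of Hodge structure of $X$ continues analytically to the B--model variation of the universal deformation of $\check X$.
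\end{customthm}

Both theorems concern variations of Hodge structure with complex coefficients. We do not compare integral structures, and we do not treat higher genus or the twelve types with no BV mirror.

The proof first treats the orbifolds $[S/\iota]$ and $[E/\pm1]$ separately, to all orders in their twisted sectors. Section~\ref{sec:models} defines the A-- and B--models of $[S/\iota]$. Section~\ref{sec:toric} compares them for two special types and also handles the elliptic curve. Section~\ref{sec:transition} reaches the remaining types by smoothing a node on the A--side and acquiring one on the B--side. In Section~\ref{sec:geometry} we show that a single operation, a Hadamard product in the twisted variables, produces both the $J$-function of $\cX$ and the periods of \eqref{e:intro}. This proves Theorem~\ref{thm1} and its analogue for fourfolds. Section~\ref{sec:resolution} proves Theorem~\ref{thm2}.

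\subsection{Related Work}
Voisin \cite{Vo} compared the Yukawa couplings in the first $r+1$ directions, and Gross--Wilson \cite{GW} recovered her mirror map from torus fibrations. On the level of state spaces, BV mirror symmetry has been studied by Artebani--Boissi\`ere--Sarti \cite{ABS}, Chiodo--Kalashnikov--Veniani \cite{CKV} and Francis--Priddis--Schaug \cite{FPS}. The idea of proving a mirror statement for each factor and then multiplying appears in \cite{CKV}. The article \cite{FPS} was our starting point. Its authors expect a general relation between GW invariants and Picard--Fuchs equations for BV pairs.

The closest earlier results are Schaug's. In \cite{Sc1} he computes ambient $J$-functions of certain BV orbifolds. In \cite{Sc2} he compares them with Picard--Fuchs equations of subfamilies of the mirror, most completely for a three-parameter subfamily of one pair. Toric mirror theorems \cite{CCIT,Ir} likewise concern ambient classes, and they are an input here. For the Enriques type the genus zero invariants vanish. For higher genus and analytic torsion, see \cite{MP,Yo2,AE}.

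Several of our tools come from elsewhere. The hypergeometric system of Section~\ref{sec:toric} is the one introduced by Borisov--Horja \cite{BH} and Iritani \cite{Ir}. Lemma~\ref{l:ABV} is an orbifold version of the formula of Abramovich--Bertram \cite{AB} and Vakil \cite{Va}. Morrison \cite{Mo} proposed that mirror symmetry reverses transitions, and their effect on quantum cohomology is studied in \cite{LR,IX}. The invariance of Givental's cone used in Lemma~\ref{l:hadamard} is from \cite{CG,Gi}. The fibers of \eqref{e:intro} over $\check Y$ are a form of the Seiberg--Witten curve with four masses \cite{SW}. Deformations of threefolds along curves of ADE singularities are studied in \cite{DDP}.

\section{The Models of a K3 Surface with Involution}\label{sec:models}

Let $Y=S/\iota$ and $\cY=[S/\iota]$. Write $B=B_1\sqcup\dots\sqcup B_N$ for the fixed curve, or for its image in $Y$, and $N'$ for the sum of the genera. The type $M$ is determined by Nikulin's invariants $(r,a,\delta)$. For the Enriques type $(10,10,0)$ we have $B=\emptyset$. Otherwise
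\[
r=10+N-N',\qquad a=12-N-N'.
\]
A mirror exists exactly when $r+a\le20$ and $(r,a,\delta)\ne(14,6,0)$. It has invariants $(20-r,a,\delta)$, it exchanges $N$ and $N'$, and $\check M^\perp=U\oplus M$. See \cite{Ni,Vo}.

\subsection{Construction of the A-- and B--models}

\subsubsection*{The A--model}
For a projective orbifold $\cW$, let $\sA_\cW$ be the even cohomology of its inertia stack, graded by half the Chen--Ruan degree. Let $F_\cW(\tau)$ be the genus zero potential, $*$ the quantum product, and $J_\cW(\tau,z)=1+\tau/z+O(z^{-2})$ the $J$-function. We set the Novikov variables to $1$ and write $q^\beta=e^{t\cdot\beta}$, where $t$ is the untwisted divisor part of $\tau$. The derivatives $\partial_\mu J$ form an invertible matrix, and
\begin{equation}\label{e:QDE}
z\,\partial_\mu\partial_{\mu'}J=\partial_{\mu*\mu'}J,\qquad z\,\partial_1J=J.
\end{equation}
By a \emph{component} of a vector-valued function we mean its composite with a constant linear functional.

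We identify $M_\CC$ with $H^2(Y,\CC)$ and compute intersections with curves on $Y$. The space $\sA_\cY$ has dimension $r+2+2N$. Its untwisted part is spanned by $1$, $M_\CC$ and the point class $p$. Each $B_k$ contributes a fundamental class $\phi_k$ of degree $\frac12$ and a point class $\psi_k$ of degree $\frac32$, with $(\phi_k,\psi_k)=\frac12$. At $\tau=t_0+t+t_pp+\sum(x_k\phi_k+y_k\psi_k)$, constant maps contribute
\begin{equation}\label{e:F0}
F^0=\tfrac12t_0^2t_p+\tfrac12t_0\Big(t\cdot t+\sum x_ky_k\Big)+\sum\Big(\tfrac14(t\cdot B_k)x_k^2-\tfrac1{24}x_k^3y_k\Big).
\end{equation}
The last term is the standard four-point invariant $-\frac14$ of $[\CC/\pm1]$. By the dimension axiom, $F_\cY$ has weight $1$ when $t_0,x_k,t,y_k,t_p$ have weights $1,\frac12,0,-\frac12,-1$. Writing $x=\sum x_k\phi_k$, we get
\[
F_\cY(t+x)=\tfrac12\sum T_{kl}(t)x_kx_l,\qquad T_{kl}=\tfrac12(t\cdot B_k)\delta_{kl}+O(q).
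\]
Maps with no twisted point lift to $S$, whose invariants in nonzero degree vanish. Therefore
\begin{equation}\label{e:Jlin}
J_\cY(t+x,1)=e^t+\sum x_k\phi_k+2\sum(Tx)_k\psi_k+O(x^2).
\end{equation}
Terms of even order in $x$ are untwisted, and terms of odd order are twisted.

\subsubsection*{The B--model}
Let $u_0,u_1$ be the standard basis of $U$. Let $\cU\subset M_\CC$ be the convex tube domain on which $\im w$ is ample on a very general $S$ and $(\im w)^2>2$ in the lattice $M$. Put
\[
\Omega_w=u_1+w-\tfrac12w^2u_0\in(U\oplus M)_\CC.
\]
If $\Omega_w$ is orthogonal to a root $mu_1+\alpha+nu_0$ with $m\ne0$, then $(w-\alpha/m)^2=-2/m^2$, which forces $(\im w)^2\le2$. So no root is orthogonal to $\Omega_w$ for $w\in\cU$. Fix a very general positive class in $\check M_\RR$ as K\"ahler class. The Torelli theorem gives a family $\check S_w$ over $\cU$ of K3 surfaces with involution of type $\check M$, carrying holomorphic forms $\Omega$ with periods $\Omega_w$. This is Voisin's mirror map.

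Let $\check B\subset\check S_w$ be the fixed curve. Let $V_w$ be the space of anti-invariant rational functions with at most simple poles along $\check B$. The map $f\mapsto\Res(f\Omega)$ identifies $V_w$ with $H^0(\check B,K_{\check B})$, which has dimension $N$. Put
\[
\sB^+=H_2(\check S_w,\CC)^{\text{anti-invariant}},\qquad \sB^-=H_1(\check B,\CC),\qquad \sB=\sB^+\oplus\sB^-.
\]
Then $\dim\sB=r+2+2N$. A class in $\sB^+$ has a unique anti-invariant lift to $H_2(\check S_w\setminus\check B)$. A class in $\sB^-$ gives an invariant class there, namely its tube. For $\gamma\in\sB$ we define the formal power series
\[
\Pi_\gamma(w,f)=\sum_{n\ge0}\frac1{\Gamma(1+n/2)}\int_\gamma f^n\,\Omega,\qquad f\in V_w.
\]
It is even in $f$ for $\gamma\in\sB^+$ and odd for $\gamma\in\sB^-$. We also put $\theta=\int_{u_0}f^2\Omega$.

\subsection{Mirror symmetry for the K3 factor}
Let $\Lambda\subset H_1(\check B,\RR)$ be a Lagrangian subspace and $\lambda_1,\dots,\lambda_N$ a basis of $\Lambda_\CC$. By the Riemann relations, the periods $x_k=\int_{\lambda_k}f\Omega$ are linear coordinates on $V_w$ for every $w\in\cU$.

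\begin{thm}\label{t:K3}
Suppose that $M$ has a mirror, and put $t=2\pi\ii w$. The Taylor coefficients in $x$ of $J_\cY(t+x,1)$ converge for $w\in\cU$. For a suitable choice of $\Lambda$ and of its basis, the components of $J_\cY(t+x,1)$ are exactly the series $e^{-\theta}\Pi_\gamma$ with $\gamma\in\sB$.
\end{thm}

For the Enriques type this follows from \eqref{e:Jlin}. The other types occupy the next two sections.

\begin{rem}\label{r:local}
It suffices to prove the theorem on a nonempty open subset of $\cU$. Indeed, the Taylor coefficients of $e^{-\theta}\Pi_\gamma$ are holomorphic on $\cU$. Those of $e^{-t}J_\cY$ then extend to periodic holomorphic functions on $\cU$, so their Fourier series converge there.
\end{rem}

\section{The Toric Models}\label{sec:toric}

Let $\cP$ be a projective toric orbifold with ray vectors $v_j$ and divisor classes $D_j$, and let $u_m$ be finitely many further lattice vectors. Let $\cW\subset\cP$ be a smooth complete intersection of nef line bundles $L_\nu$ pulled back from the coarse space. Consider relations $\sum\lambda_jv_j+\sum k_mu_m=0$, with $k_m\in\ZZ_{\ge0}$, such that the $v_j$ with $\lambda_j\notin\ZZ_{\ge0}$ lie in a common cone. The fractional parts of the $-\lambda_j$ determine a sector with unit $\one_\lambda$. Writing each $u_m$ in terms of the rays of its cone turns the relation into a curve class $d$. Put
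\begin{equation}\label{e:I}
I=\sum_{\lambda,k}\frac{a^k}{k!\,z^{|k|}}\prod_jc_j^{\lambda_j+D_j/z}\,\frac{\prod_{n\le0}(D_j+nz)}{\prod_{n\le\lambda_j}(D_j+nz)}\;\prod_\nu\prod_{n=1}^{L_\nu\cdot d}(L_\nu+nz)\;\one_\lambda,
\end{equation}
where $n\in\lambda_j+\ZZ$ in the $j$th factor.

\begin{thm}[Coates--Corti--Iritani--Tseng \cite{CCIT}]\label{t:CCIT}
Suppose $I=I_0+I_1/z+O(z^{-2})$ with $I_0$ scalar. Then the restriction of $I$ to $\cW$ is $I_0\,J_\cW(\tau,z)$, where $\tau$ is the restriction of $I_1/I_0$.
\end{thm}

Below, $c_1(\cW)=0$ rationally and each $u_m$ has age $\frac12$. Then $I$ is homogeneous of degree $0$ with $\deg z=1$ and $\deg a_m=\frac12$, so the hypothesis holds. Moreover $I_0$ is independent of $a$, and $\tau$ is the sum of a divisor class independent of $a$, a class of degree $\frac12$ linear in $a$, and a multiple of $1$ quadratic in $a$.

\subsection{Two types of K3 surfaces}

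\begin{prop}\label{p:toric}
Theorem~\ref{t:K3} holds for the types $(19,1,1)$ and $(18,2,0)$.
\end{prop}

\begin{proof}
The mirror surfaces are the double covers of $\check Y=\PP^2$ and $\check Y=\PP^1\times\PP^1$, respectively. Let $\Delta\subset\RR^2$ be the anticanonical polygon of $\check Y$.

\emph{Step 1: the toric model.} Let $\nabla\subset\RR^3$ be the reflexive pyramid with apex $(0,1)$ and base $2\Delta\times\{-1\}$. A projective triangulation of $\partial\nabla$ using all lattice points gives a smooth toric threefold $P$. Let $g$ be a general Laurent polynomial whose Newton polygon is the polar of $\Delta$. The closure $S$ of $\{y_3^2=g(y_1,y_2)\}$ is a smooth anticanonical surface, with the involution $\iota:y_3\mapsto-y_3$. The stack $\cP=[P/\iota]$ is toric with lattice $\ZZ^2\oplus\frac12\ZZ$. Its hypersurface $\cY$ is cut out by a nef line bundle $L$ from the coarse space.

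At a fixed point of $P$ the involution has determinant $-1$. So the fixed locus consists of toric divisors and torus-fixed points, and the latter miss $S$. The fixed divisors that meet $S$ correspond to the apex and to the points $(2m,-1)$ with $m\in\partial\Delta\cap\ZZ^2$. The first cuts out an elliptic curve, and each of the others cuts out one rational curve. Thus $(N,N')=(10,1)$ or $(9,1)$. In the second case $B$ is congruent modulo $2$ to the divisor of $y_1y_2y_3$, so $\delta=0$. Hence $S$ has the required type.

The edges of $\nabla$ contain $22$ or $21$ lattice points, so the toric curves span a lattice of rank $r$. It is primitive, because the part of $S$ in the torus has $H_1=\ZZ^3$ by the Lefschetz theorem for tori \cite{Ok}. So the toric curves generate $M$.

\emph{Step 2: a hypergeometric system.} In $\ZZ^2\oplus\ZZ\oplus\ZZ$ consider the monoid
\[
C=\{(m,k,l): k\ge0,\ l\ge0,\ m\in k\Delta\}.
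\]
List its points with $k+l=2$ as $v_0=(0,1,1)$, $v_1=(0,0,2)$, $v_2,\dots$. The map $(m,k,l)\mapsto(m,\frac{l-k}2)$ has kernel $\ZZ v_0$ and sends the other $v_j$ to the ray vectors of $\cP$. We have $L=\sum_{j\ge1}l(v_j)D_j$, and we put $D_0=-L$. For $v\in C$ define
\[
\Phi_v=\sum_{\sum\lambda_jv_j=-v}\ \prod_{j\ge0}\frac{c_j^{\lambda_j+D_j}}{\Gamma(1+\lambda_j+D_j)}\ \one_\lambda ,
\]
with $\lambda_0\in\ZZ$ and with the cone condition of \eqref{e:I} on the other $\lambda_j$. These Gamma series take values in $\sA_\cP$. They converge near the large radius limit, since the $v_j$ lie on an affine hyperplane. Their components solve the system
\begin{equation}\label{e:GKZ}
\partial_{c_j}\Psi_v=\Psi_{v+v_j},\qquad \sum_j\varphi(v_j)c_j\Psi_{v+v_j}=-\varphi(v)\Psi_v\quad(\varphi\text{ linear}).
\end{equation}

They give all solutions. Indeed, $\CC[C]$ is Cohen--Macaulay by Hochster's theorem. For general $c$, the elements $\sum\varphi(v_j)c_j[v_j]$ give a homogeneous system of parameters. The dimension of the quotient is the normalized volume of the convex hull of $0$ and the $v_j$, which is $\dim\sA_\cP$. So on a Zariski open set, \eqref{e:GKZ} is an algebraic connection of rank at most $\dim\sA_\cP$. On the other hand, if $v$ is the box element of a sector, then one term of $\Phi_v$ is $\prod c_j^{\lambda_j+D_j}$ times a unit of that sector. The $D_j$ generate the cohomology of the sector, so no nonzero functional kills every $\Phi_v$.

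Now put $u_m=(m,1,0)$ for $m\in\Delta\cap\ZZ^2$, and
\[
\Phi(c,a)=\sum_k\frac{a^k}{k!}\,\Phi_{v_0+\sum k_mu_m}.
\]
By the last paragraph, the space $\mathcal V$ of components of $\Phi$ is stable under analytic continuation in $c$. In every term $\lambda_0=-1-L\cdot d$, and
\[
\frac1{\Gamma(-L\cdot d-L)}=(-1)^{1+L\cdot d}\,\Gamma(1+L\cdot d+L)\,\frac{\sin\pi L}{\pi}.
\]
By homogeneity we may take $c_0=-1$. Then $\Phi$ equals $L\cdot I|_{z=1}$ up to a constant unit on each sector. Multiplication by $L$ factors through restriction to $\cY$. Theorem~\ref{t:CCIT} therefore gives
\begin{equation}\label{e:V}
\mathcal V\subset\{\text{components of }I_0\,e^{\theta'}J_\cY(t+x,1)\},
\end{equation}
where $t$ depends on $c$ alone, $x$ is linear in $a$, and $\theta'$ is quadratic in $a$. The Taylor coefficients of $J_\cY(t+x,1)$ converge near the large radius limit of $P$. To see this, add $v_1/2$ to the $u_m$; the convergent mirror map then becomes a submersion onto the variables $(q,x)$ at the limit point.

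\emph{Step 3: periods.} Let $g_1(y)$ and $g_2(y)$ be the sums of $c_jy^m$ over the $v_j$ of the forms $(m,1,1)$ and $(m,2,0)$, respectively. Put
\[
b=g_1^2-4c_1g_2,\qquad \Omega=\frac1{\sqrt b}\frac{dy_1dy_2}{y_1y_2},\qquad f=\sqrt{\frac{c_1}b}\,\sum a_my^m.
\]
These describe the general double cover $\check S$ of $\check Y$ and the general $f\in V$. When $c_0$ dominates on the torus $|y|=1$, the binomial theorem gives
\[
\frac{c_1^{n/2}\,b^{-(n+1)/2}}{\Gamma(1+n/2)}=\frac1{n!}\sum_{j\ge0}\frac{(n+2j)!}{j!\,\Gamma(1+j+n/2)}\,\frac{c_1^{j+n/2}g_2^j}{g_1^{n+2j+1}}.
\]
Multiply by $(\sum a_my^m)^n$, expand in $1/c_0$, and take the constant term in $y$. The sum over even $n$ is, up to sign, the coefficient of $L$ in $\Phi$. The sum over odd $n$ is, up to sign, the coefficient of $L$ in the sector $v_1/2$.

The torus has two lifts to $\check S$. Their difference is a class $\gamma_+\in\sB^+$. Their sum is a tube $\gamma_-\in\sB^-$, because the torus bounds in $\check Y$. We have shown that $\Pi_{\gamma_+}$ and $\Pi_{\gamma_-}$ are nonzero elements of $\mathcal V$.

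The monodromy of the family of all smooth branch curves acts irreducibly on $\sB^+$ and on $\sB^-$, since each is spanned by conjugate vanishing cycles and has a nondegenerate form. The map $c\mapsto b$ is a trivial fibration on $c_1\ne0$, so loops in any Zariski open set of parameters realize this monodromy. Hence $\gamma\mapsto\Pi_\gamma$ injects $\sB$ into $\mathcal V$. As $\dim\sB=\dim\sA_\cY$, the $\Pi_\gamma$ fill the right side of \eqref{e:V}.

\emph{Step 4: the mirror map.} At $a=0$, the series $I$ is the usual $I$-function of $S\subset P$, and $\check S$ is its Batyrev mirror $c_1y_3+g_1+g_2/y_3=0$. Iritani \cite[Theorem 6.9]{Ir} shows that the mirror isomorphism identifies the Mukai lattice generated by ambient bundles isometrically with the lattice of vanishing cycles. It identifies $\exp(t/2\pi\ii)$ with a constant multiple of $\Omega/I_0$. By Step 1 that Mukai lattice is $U\oplus M$, and comparing discriminants shows that its image is all of $\check M^\perp$. So $\check S=\check S_w$ with $w=t/2\pi\ii$. After normalizing $\Omega$, the unit component gives $\theta'=\theta$.

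By \eqref{e:Jlin}, the periods of $\Res(f\Omega)$ are spanned by the $x_k$ and $(Tx)_k$. For $D$ ample on $P$, the loop $t\mapsto t+4\pi\ii D$ fixes the $x_k$ and adds an invertible diagonal matrix to $T$. If $\mathsf m$ is its monodromy on $H_1(\check B,\ZZ)$, then the cycles with periods $x_k$ span both the kernel and the image of $\mathsf m-1$. This span is therefore real and Lagrangian. Remark~\ref{r:local} completes the proof.
\end{proof}

\subsection{The elliptic curve}\label{ss:E}
The orbifold $\cE=[E/\pm1]$ is a general line in the square root stack of $\PP^3$ along the coordinate planes. Let $p'$ be the hyperplane class, and let $\chi_1,\dots,\chi_4$ be the twisted classes of $\cE$. We take $u_j=v_j/2$ in \eqref{e:I}, so that $D_j=p'/2$ and $\lambda_j=(d-k_j)/2$ with $d\in\ZZ_{\ge0}$. We write the monomials as $c^{d+p'/z}m^k$ and call the restricted series $I_\cE(c,m,z)$. By Theorem~\ref{t:CCIT}, it is a scalar multiple of $J_\cE$ at a point
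\begin{equation}\label{e:Emap}
t'(c)+(1+O(c))\sum m_j\chi_j+O(m^2).
\end{equation}

For the B--model let $\check E$ be the curve $v^2=h(\zeta)=(1-4\zeta^2)(\zeta^2-4c^2)$, with the form $\omega=d\zeta/v$. Put
\[
\rho(\zeta;m_1,m_2)=\frac{\zeta m_1m_2+\zeta^2(m_1^2+m_2^2)}{1-4\zeta^2},\qquad R(\zeta;m)=\rho(\zeta;m_1,m_2)+\rho(c/\zeta;m_3,m_4).
\]
On $\PP^1$, the function $R$ has simple poles at the four roots $\zeta_j$ of $h$ and no other poles. Its residues are nonzero multiples of the squares $(m_1\pm m_2)^2$ and $(m_3\pm m_4)^2$. So $R^{1/2}$ is meromorphic near each fixed point of $\check E$, with residue linear in $m$.

Let $\sB_E^+=H_1(\check E,\CC)$, and let $\sB_E^-\cong\CC^4$ have as basis small circles around the fixed points. Put
\[
\Pi^E_\gamma(c,m)=\sum_n\frac1{\Gamma(1+n/2)}\int_\gamma R^{n/2}\omega,
\]
summing over even $n\ge0$ for $\gamma\in\sB^+_E$ and over odd $n\ge1$ for $\gamma\in\sB_E^-$. The $n$th term is a polynomial of degree $n$ in $m$.

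\begin{prop}\label{p:E}
The components of $I_\cE(c,m,1)$ are exactly the series $\Pi^E_\gamma$ with $\gamma\in\sB_E^+\oplus\sB_E^-$.
\end{prop}

\begin{proof}
Write $\vartheta=c\,\partial_c$ and $\partial_j=\partial/\partial m_j$. Comparing coefficients shows that $I_\cE(c,m,1)$ satisfies
\begin{equation}\label{e:Esys}
\partial_j^2\Psi=\tfrac12(\vartheta-m_j\partial_j)\Psi,\qquad \partial_1\partial_2\partial_3\partial_4\Psi=c(\vartheta+1)^2\Psi.
\end{equation}

Define Hermite polynomials by $\sum H_d(m)\xi^d=e^{\xi^2+m\xi}$. Mehler's formula reads
\[
G(\zeta;m_1,m_2):=(1-4\zeta^2)^{-1/2}e^{\rho}=\sum_dd!\,H_d(m_1)H_d(m_2)\,\zeta^d.
\]
Hence $\partial_j^2G=\frac12(\zeta\partial_\zeta-m_j\partial_j)G$ for $j=1,2$, and $\partial_1\partial_2G=\zeta(\zeta\partial_\zeta+1)G$. Now
\[
e^R\omega=G(\zeta;m_1,m_2)\,G(\zeta';m_3,m_4)\,d\zeta/\zeta\qquad\text{on }\zeta\zeta'=c.
\]
Modulo exact forms, both $\zeta\partial_\zeta$ and $\zeta'\partial_{\zeta'}$ act as $\vartheta$. So $\Pi^E_\gamma$ satisfies \eqref{e:Esys} for $\gamma\in\sB_E^+$. By the chain rule, the same identities hold when $e^R$ is replaced by another series in $R$ equal to its own derivative. Take $\sum R^{n/2}/\Gamma(1+n/2)$ over all odd $n\in\ZZ$, graded by degree in $m$. The terms with $n<0$ have no residue, so \eqref{e:Esys} also holds for $\gamma\in\sB_E^-$.

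For $A\subset\{1,2,3,4\}$, let $\Psi_A$ be the coefficient of $\prod_{j\in A}m_j$. By the first equations in \eqref{e:Esys}, a solution is determined by the $\Psi_A$. The last equation gives $(\vartheta/2)^{|A|}\Psi_{A^c}=c(\vartheta+1)^2\Psi_A$. If $\Psi_A=0$, then $\Psi_{A^c}$ is killed by both $\vartheta^{|A|}$ and $(\vartheta+1)^2$, so it vanishes. It therefore suffices to compare coefficients with $|A|\le2$.

For $A=\emptyset$, both sides give the two solutions of the Legendre equation satisfied by $\sum\binom{2j}j^2c^{2j}$. The linear part of $I_\cE$ is $(1-16c^2)^{-1/2}\sum m_j\chi_j$. The residues of $R^{1/2}\omega$ are constant multiples of $(1-16c^2)^{-1/2}$ times $m_1\pm m_2$ and $m_3\pm m_4$, which span the same space.

For $|A|=2$ the coefficient of $I_\cE$ vanishes, because it lies in sectors that miss $\cE$. On the other side only $m_1m_2$ and $m_3m_4$ occur. The coefficient of $m_1m_2$ is a period of $\zeta\omega/(1-4\zeta^2)$. This form is a multiple of $d\big(v/(1-4\zeta^2)\big)$, so its periods vanish. The symmetry $\zeta\mapsto c/\zeta$ handles $m_3m_4$.
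\end{proof}

The case $A=\emptyset$ also shows that $t'(c)$ is the classical mirror map of the elliptic curve.

\section{The Transition}\label{sec:transition}

In this section we carry Theorem~\ref{t:K3} from one type to the next. We use the following description of a family of K3 surfaces with involution at a period orthogonal to exactly one pair of anti-invariant roots $\pm\alpha$; see \cite[\S2]{Yo}. The family extends, with its involution, to a K3 surface with one node. On a transverse disc its local equation is
\begin{equation}\label{e:node}
v^2=\xi\eta+\epsilon^2,
\end{equation}
and the involution is either $v\mapsto-v$ or $(v,\xi,\eta)\mapsto-(v,\xi,\eta)$. The minimal resolution of the nodal surface is a K3 surface with involution, whose invariant lattice is enlarged by $\alpha$. The exceptional curve is pointwise fixed exactly in the second case.

Let $S$ be very general of a type $M$ that has a mirror. Let $\alpha\subset S$ be a smooth rational curve that is not pointwise fixed. Its image is a $(-1)$-curve $\ell\subset Y$, which meets $B$ transversally in a point of $B_i$ and a point of $B_j$. We allow $i=j$. Contracting $\alpha$ and smoothing gives a surface of type $M^\flat=\alpha^\perp\subset M$, and we mark its data with $\flat$. The curves $B_i$ and $B_j$ merge, so $N^\flat=N-1$ if $i\ne j$ and $N^\flat=N$ otherwise. On the mirror side the process runs backwards:
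\[
\begin{array}{ccc}
\cY&\xrightarrow{\ \text{contract, then smooth}\ }&\cY^\flat\\
\updownarrow&&\updownarrow\\
\check S&\xrightarrow{\ \text{degenerate, then resolve}\ }&\check S^\flat
\end{array}
\]

\begin{thm}\label{t:transition}
If Theorem~\ref{t:K3} holds for $M$, then it holds for $M^\flat$.
\end{thm}

We write $t=t^\flat-\sigma\ell$ with $t^\flat\in M^\flat_\CC$, so that $q^\ell=e^\sigma$. The transition takes place at $\sigma=0$.

\subsection{The A--model under the transition}

\begin{lem}\label{l:local}
The positive multiples of $\ell$ contribute to $F_\cY$ the series
\[
F^\ell=\tfrac14(x_i+x_j)^2\log(1+e^\sigma)+\tfrac14(x_i-x_j)^2\log(1-e^\sigma).
\]
\end{lem}

\begin{proof}
The invariants depend only on $\ell$ and its normal bundle, so we may treat the two points of $\ell\cap B$ as distinct sectors and assume $i\ne j$. Insertions $p$ and $\psi_k$ can be moved off $\ell$. Hence $F^\ell=\sum_{n\ge1}e^{n\sigma}F_n(x_i,x_j)$ with $F_n$ quadratic. The only map of degree one is unobstructed, so $F_1=x_ix_j$.

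Take a divisor $D$ with $D\cdot\ell=1$. Restrict the equation $(D*D,\phi_i*\phi_i)=(D*\phi_i,D*\phi_i)$ to multiples of $\ell$. Using \eqref{e:F0} and $\ell^2=-1$, we get
\[
F^\ell_{\sigma\sigma\sigma}\big(\tfrac12-F^\ell_{\sigma x_ix_i}\big)-\tfrac12x_iF^\ell_{\sigma\sigma x_i}+\big(F^\ell_{\sigma\sigma x_i}\big)^2=0.
\]
Adding the same equation for $j$ expresses $n^2(n-1)F_n$ in terms of $F_1,\dots,F_{n-1}$. Direct substitution shows that the stated function solves both equations, and it has the correct $F_1$.
\end{proof}

When $i\ne j$, let $\phi^\flat$ and $\psi^\flat$ be the classes of the merged curve.

\begin{lem}\label{l:ABV}
Fix a nonzero class $\beta^\flat\in H_2(Y)/\ZZ\ell$ and a list of insertions of the forms $\phi,\psi,p$ on $\cY^\flat$. Lift them to $\cY$. If $i\ne j$, lift $\phi^\flat$ to $\phi_i+\phi_j$ and each $\psi^\flat$ to either $\psi_i$ or $\psi_j$. Then there is a polynomial $G$ with
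\[
\sum_{\beta\mapsto\beta^\flat}\langle\cdots\rangle^{\cY}_\beta\,e^{-\sigma\,\ell\cdot\beta}=G(e^\sigma+e^{-\sigma}),\qquad\langle\cdots\rangle^{\cY^\flat}_{\beta^\flat}=G(2).
\]
\end{lem}

\begin{proof}
Let $\cD=[\alpha/\iota]$. Deformation to the normal cone degenerates $\cY$ to $\cY\cup_\cD[\mathbb F_2/\iota]$. Blowing up the singular point of \eqref{e:node} degenerates $\cY^\flat$ to $\cY\cup_\cD[(\PP^1\times\PP^1)/\iota]$. We apply the degeneration formula of Abramovich--Fantechi \cite{AF} to both, placing all insertions $\psi$ and $p$ on the component $\cY$.

In each case the second component has $-K=2\cD$. Consider a connected genus zero relative map to it, of degree $d\ge1$ on $\cD$. Let it have $n_0$ untwisted relative points and $n_1$ twisted points, relative or not. Its virtual dimension is
\[
-1+d+n_0+n_1/2.
\]
The twisted sectors of $\cD$ are points, and the insertions $\phi$ impose no condition. So the insertions have total degree at most $n_0$. A nonzero invariant therefore has $d=1$, $n_1=0$ and a single relative point, which carries the point class.

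Such maps lift to the double cover. On $\PP^1\times\PP^1$ they are the two rulings through a point of the conic $\alpha$. The pair $(\mathbb F_2,\alpha)$ deforms to this pair, so on $\mathbb F_2$ exactly two classes contribute, each with invariant $1$. They are the fiber, and the fiber plus the negative section. Their intersection numbers with the limit of $\ell$ are $1$ and $-1$.

Let $G_d$ be the relative invariant of $(\cY,\cD)$ with $d$ free simple contacts, in the class over $\beta^\flat$ that has degree $d$ on $\ell$. This class is not effective for large $d$. Both formulas now hold with $G(u)=\sum G_du^d/d!$.
\end{proof}

We embed $\sA_{\cY^\flat}$ isometrically in $\sA_\cY$. When $i\ne j$ we use $\phi^\flat=\phi_i+\phi_j$ and $\psi^\flat=\frac12(\psi_i+\psi_j)$. The orthogonal complement is spanned by $\ell$, $\phi_i-\phi_j$ and $\psi_i-\psi_j$. Let $\cR$ be the ring of formal series in $x$ and the $q^{\beta^\flat}$, with $\beta^\flat$ the image of an effective class, whose coefficients are polynomial in $t^\flat$ and holomorphic near $\sigma=0$.

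\begin{cor}\label{c:product}
Consider the quantum product of $\cY$ at points $t+x$ with $x_i=x_j$.
\begin{enumerate}
\item Multiplication by $\mu\in\sA_{\cY^\flat}$ has entries in $\cR$.
\item At $\sigma=0$ we have $\mu*\mu'\equiv\mu*^\flat\mu'$ modulo $\psi_i-\psi_j$, for all $\mu,\mu'\in\sA_{\cY^\flat}$.
\item If $i\ne j$, then $\ell*(\phi_i-\phi_j)$ is a nonzero constant times $(\psi_i-\psi_j)/\sigma$, plus terms in $\cR$.
\end{enumerate}
\end{cor}

\begin{proof}
The first formula of Lemma~\ref{l:ABV} holds, with the same proof, for separate insertions $\phi_i$ and $\phi_j$. So the only part of $F_\cY$ singular at $\sigma=0$ is $\frac14(x_i-x_j)^2\log(1-e^\sigma)$. This gives (1) and (3).

On $x_i=x_j$, the terms of $F^0+F^\ell$ quadratic in this variable add up to
\[
\tfrac14(t^\flat\cdot B^\flat_i)\,x_i^2+x_i^2\log\big(2\cosh(\sigma/2)\big),
\]
where $B_i^\flat$ is the smoothed curve. With Lemma~\ref{l:ABV}, we see that $F_\cY|_{x_i=x_j}$ is even in $\sigma$. At $\sigma=0$ it is constant in the direction $\psi_i-\psi_j$, and it equals $F_{\cY^\flat}$ up to a quadratic term. So $\mu*\mu'$ pairs to zero with $\ell$ and with $\psi_i-\psi_j$, and it pairs with $\sA_{\cY^\flat}$ as $\mu*^\flat\mu'$ does. This is (2).
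\end{proof}

\subsection{The B--model under the transition}
Assume Theorem~\ref{t:K3} for $M$. Let $w^\flat=t^\flat/2\pi\ii$ have imaginary part in a small ball inside the facet $\alpha^\perp$ of the ample cone, with square greater than $2$. At $\sigma=0$ the only roots orthogonal to $\Omega_w$ are $\pm\alpha$. The limit $\check S_0$ has one node, and its resolution is $\check S^\flat_{w^\flat}$.

By \eqref{e:node}, the fixed curves form a flat family of Cartier divisors with at most one node. So the spaces $V_w\cong H^0(\omega_{\check B})$ form a vector bundle across $\sigma=0$. Let $\nu\in H_1(\check B)$ be the vanishing class, which we take to be zero if there is no node. Since the total genera of $\check B$ and $\check B^\flat$ are $N$ and $N^\flat$, we have $\nu\ne0$ exactly when $i\ne j$. At $\sigma=0$, the space $V^\flat$ is the subspace of $V$ on which $\int_\nu f\Omega=0$.

Every class $\gamma\in\alpha^\perp\oplus\nu^\perp\subset\sB^+\oplus\sB^-$ is represented away from the node. So $\Pi_\gamma$ is holomorphic across $\sigma=0$, and its restriction to $V^\flat$ is a series $\Pi^\flat_{\gamma^\flat}$ of $\check S^\flat$. All $\gamma^\flat\in\sB^\flat$ occur in this way. In particular $\theta$ restricts to $\theta^\flat$.

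\begin{lem}\label{l:B}
We have $\nu\in\Lambda$. The $x_k$ remain coordinates on $V$ at $\sigma=0$, and $V^\flat=\{x_i=x_j\}$.
\end{lem}

\begin{proof}
This is clear if $\nu=0$, so let $i\ne j$. Let $\sigma\to0$ along the negative real axis. The subspace $H^{1,0}\subset H^1(\check B)$ has a limit, locally uniformly in $w^\flat$. On this limit the Hodge form is semidefinite, and its kernel is spanned by the Poincar\'e dual $\nu^*$. A class that vanishes on the real Lagrangian $\Lambda$ has Hodge norm zero. So in the limit, only multiples of $\nu^*$ can vanish on $\Lambda$.

Suppose $\nu\notin\Lambda$. Then $\nu^*$ does not vanish on $\Lambda$, so the forms normalized by the $x_k$ have bounded periods. By \eqref{e:Jlin}, $T$ is then locally bounded, and so is its average over a fundamental domain of real translations of $w^\flat$. By Lemma~\ref{l:local}, this average is unbounded. Hence $\nu\in\Lambda$.

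Now $\Lambda\subset\nu^\perp$, so the $x_k$ are holomorphic at $\sigma=0$. If they all vanish on $f$, then $f\in V^\flat$ and the periods of $f\Omega$ vanish on the real Lagrangian $\Lambda/\RR\nu$. Thus $f=0$. Finally, a holomorphic family of forms with zero period over $\nu$ has bounded periods. By Lemma~\ref{l:local}, this forces $x_i=x_j$. So the two hyperplanes agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transition}]
Let $\gamma\in\alpha^\perp\oplus\nu^\perp$ and $\varpi=e^{-\theta}\Pi_\gamma$. By hypothesis, $\varpi$ is the restriction to $\tau=t+x$ of a component of $J_\cY(\tau,1)$. Write $\varpi_\mu$ for the derivative of this component in the direction $\mu\in\sA_\cY$, restricted to $\tau=t+x$ with $x_i=x_j$.

By Lemma~\ref{l:B}, $\varpi$ is holomorphic across $\sigma=0$. Taking Fourier coefficients in $t^\flat$ shows that $\varpi\in\cR$. Hence $\varpi_\mu\in\cR$ when $\deg\mu\le1$. Choose $D$ in the interior of the facet. By \eqref{e:QDE},
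\[
\partial_D\varpi_{\phi_k}=\varpi_{D*\phi_k},\qquad\partial_D\varpi_D=\varpi_{D*D}.
\]
By Corollary~\ref{c:product}(1), this is a linear system over $\cR$ for the $\varpi_{\psi_k}$ and $\varpi_p$. The constant term of its matrix is diagonal, with positive entries $D\cdot B_k$ and $D^2$. So all $\varpi_\mu$ lie in $\cR$. If $i\ne j$, the equation $\partial_\ell\varpi_{\phi_i-\phi_j}=\varpi_{\ell*(\phi_i-\phi_j)}$ and Corollary~\ref{c:product}(3) now give $\varpi_{\psi_i-\psi_j}=0$ at $\sigma=0$.

By Corollary~\ref{c:product}(2), the $\varpi_\mu$ with $\mu\in\sA_{\cY^\flat}$ satisfy the quantum differential equations of $\cY^\flat$ on $\{\sigma=0,\ x_i=x_j\}$. So every $e^{-\theta^\flat}\Pi^\flat_{\gamma^\flat}$ is a component of $J_{\cY^\flat}(t^\flat+x,1)$. The coordinates $x$ are periods over the real Lagrangian $\Lambda/\RR\nu$.

It remains to see that all components occur. At $x=0$ the even series span a space of dimension $r^\flat+2$. If $i=j$, the linear parts of the odd series span all the $x_k$ and $(Tx)_k$. If $i\ne j$, they span the subspace of codimension one that is regular at $\sigma=0$, in which $(Tx)_i$ and $(Tx)_j$ appear only through their sum. Since $\partial_DT_{kl}=\frac12(D\cdot B_k)\delta_{kl}+O(q^{\beta^\flat})$, in either case the restrictions span a space of dimension $2N^\flat$. The total is $\dim\sA_{\cY^\flat}$. In particular the Taylor coefficients of $J_{\cY^\flat}$ converge near $w^\flat$, and Remark~\ref{r:local} applies.
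\end{proof}

\subsection{Reaching all types}

\begin{lem}\label{l:types}
Every type with a mirror, other than $(19,1,1)$, $(18,2,0)$ and $(10,10,0)$, arises as $M^\flat$ from a type $M$ with a mirror.
\end{lem}

\begin{proof}
Let the given type be $M_0$, with invariants $(r,a,\delta)$.

Suppose $r+a\le18$. Adjoin to $M_0$ a root $\alpha$ of the summand $U\subset M_0^\perp$. We get a type $M=M_0\oplus\ZZ\alpha$ with invariants $(r+1,a+1,1)$, which has a mirror. After applying the Weyl group, $\alpha$ is a smooth rational curve on a very general $S$. The two types have the same number of fixed curves, so $\alpha$ is not pointwise fixed.

Otherwise $M_0=(r,20-r,1)$ with $10\le r\le18$. Take $M=(r+1,19-r,1)$. This lattice is the sum of $U$ and a nonempty collection of root lattices of types $A_1,D_4,D_6,E_7,E_8$. So $S$ has an elliptic fibration with a section and a reducible fiber, and $\iota$ is the fiberwise inversion. The section is fixed. Let $\alpha$ be the component of a reducible fiber that meets it. Fixed curves are disjoint, so $\alpha$ is not fixed. It meets the section only once, so $i\ne j$. Then $\alpha^\perp$ has invariants $r$ and $20-r$. Comparing discriminants shows that its orthogonal complement in the K3 lattice is $M^\perp\oplus\ZZ\alpha$, so it has $\delta=1$.
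\end{proof}

Theorem~\ref{t:K3} now follows from Proposition~\ref{p:toric}, Theorem~\ref{t:transition} and Lemma~\ref{l:types}, by descending induction on $r$.

\begin{rem}
Here is a numerical check at the far end of the induction. For $Y=\PP^2$ the mirror is $v^2=1-4(y_1+y_2+c/y_1y_2)$, with $t=\log c+744c+\cdots$. Its fixed elliptic curve has period ratio $T=3(\log c+960c+\cdots)$. Thus $\frac12T=\frac32t+324e^t+\cdots$, and $324$ is the number of bitangents of a plane sextic.
\end{rem}

\section{The Geometry of the Mirror Threefold}\label{sec:geometry}

We now combine the two factors. Let $s=(s_{kj})$ be an $N\times4$ matrix of variables. For power series $\Psi(x)$ and $\Psi'(m)$, define the \emph{Hadamard product}
\[
\Psi\odot\Psi'=\exp\Big(z\sum s_{kj}\,\partial_{x_k}\partial_{m_j}\Big)(\Psi\otimes\Psi')\Big|_{x=m=0}.
\]
It pairs terms of equal degree in $x$ and $m$. On the B--side we set $z=1$.

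\subsection{The deformation and its periods}
Let $f_j\in V_w$ have coordinates $x_k=s_{kj}$, and put $R_s=R(\zeta;f_1,\dots,f_4)$. This is a rational function on $\check Y\times\PP^1$, where $\check Y$ is the quotient of $\check S_w$. Regard $b=\Omega^{-2}$ and $h=\omega^{-2}$ as sections of $-2K$ on $\check Y$ and $\PP^1$. Then $Q=bhR_s$ is a regular section of $-2K$ on the product. Consider the double cover
\begin{equation}\label{e:family}
v^2=bh-4Q,\qquad\text{with the 3-form}\quad\Theta=v^{-1}=(1-4R_s)^{-1/2}\,\Omega\wedge\omega.
\end{equation}
At $s=0$ this is $(\check S\times\check E)/\ZZ_2$. The residues of $R$ are squares, so the restriction of $-4Q$ to $\zeta=\zeta_j$ is the square of a section $a_j$ of $-K_{\check Y}$, linear in $s$. Partial fractions put \eqref{e:family} in the form \eqref{e:intro}, after rescaling and adding to $b$ a term quadratic in $s$.

Near the singular curve $\{b=0,\ \zeta=\zeta_j\}$, the family has the form
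\[
(v-a_j)(v+a_j)=(\zeta-\zeta_j)\,\tilde b,
\]
where $\tilde b$ is a unit times $b$ at $s=0$. Blow up the four disjoint Weil divisors $\{\zeta=\zeta_j,\ v=a_j\}$ in the total space. The two standard charts show that the fiber at $s=0$ becomes $\check X$. So for small $s$ we obtain a smooth projective family $\check X_s$. We have
\[
H_3(\check X,\CC)=(\sB^+\otimes\sB_E^+)\oplus(\sB^-\otimes\sB^-_E),
\]
where the second summand is spanned by the exceptional curves swept along loops in the four copies of $\check B$.

\begin{lem}\label{l:periods}
Up to a nonzero constant for each of the two summands, the period of $\Theta$ over $\gamma\otimes\gamma'$ has Taylor series $\Pi_\gamma\odot\Pi^E_{\gamma'}$.
\end{lem}

\begin{proof}
By the definitions,
\begin{equation}\label{e:had}
\Pi_\gamma\odot\Pi^E_{\gamma'}=\sum_n\frac{n!}{\Gamma(1+n/2)^2}\int_{\gamma\times\gamma'}R_s^{n/2}\,\Omega\wedge\omega.
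\end{equation}
For the first summand $n=2k$, and the coefficient is $\binom{2k}k$. The cycle avoids the poles of $R_s$, so \eqref{e:had} is the expansion of $\int(1-4R_s)^{-1/2}\Omega\wedge\omega$.

For the second summand, let $\gamma$ be a simple loop in $\check B$ and let $\gamma'$ encircle $\zeta_j$. It suffices to replace $s$ by $\epsilon s$, with $s$ general, and to expand in $\epsilon$. Choose $\gamma$ away from the zeros of $a_j$. Near $\gamma\times\{\zeta_j\}$ the root $\sqrt Q$ is then holomorphic and nonzero. Trivialize the canonical bundles there, and take the coordinates $\xi=b$ and $\eta=h/4Q$, together with a coordinate $y$ along $\check B$. With $u=v/(2\ii\sqrt Q)$, we have
\[
u^2=\epsilon^2-\xi\eta,\qquad \xi\eta=\frac1{4R_s},\qquad\Theta=\frac{g\,d\xi\,d\eta\,dy}u,
\]
where $g=\sum g_{kl}(y)\xi^k\eta^l$ is holomorphic and independent of $\epsilon$.

For real $\epsilon$, the exceptional curve deforms to the sphere $\eta=\bar\xi$, $-\epsilon\le u\le\epsilon$. On it $d\xi\,d\eta/u=-2\,d\xi\,du/\xi$, so only the terms with $k=l$ survive integration. The period is a constant times
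\[
\sum_k\epsilon^{2k+1}\int_{-1}^1(1-u^2)^kdu\,\int_\gamma g_{kk}\,dy.
\]
By Cauchy's formula, $\int_\gamma g_{kk}\,dy$ is a constant, independent of $k$, times $\int_{\gamma\times\gamma'}(4R_s)^{k+1/2}\Omega\wedge\omega$. The result agrees with \eqref{e:had}, because
\[
2^{2k+1}\int_{-1}^1(1-u^2)^kdu=\pi\,\frac{(2k+1)!}{\Gamma(k+3/2)^2}.\qedhere
\]
\end{proof}

\subsection{The $J$-function of the orbifold}
Put $I_\cY=e^{\theta(x)/z}J_\cY(t+x,z)$. The product $\odot$ involves no derivative in $t$, so in the next lemma we may treat the coefficients of the quadratic form $\theta$ as independent parameters.

\begin{lem}\label{l:hadamard}
We have $I_\cY\odot I_\cE=I_0\,J_\cX(\tau,z)$, where $I_0$ is an invertible scalar series and
\[
\tau=t+t'(c)+(1+O(c))\sum s_{kj}\,\phi_k\otimes\chi_j+O(s^2)\ \in H^2_{CR}(\cX).
\]
\end{lem}

\begin{proof}
The map $\cX\to\cY\times\cE$ is an \'etale double cover. It identifies $\sA_\cX$ with the part of $\sA_\cY\otimes\sA_\cE$ in which both factors are untwisted or both are twisted. A genus zero map with insertions in this part has exactly two lifts to $\cX$, and there is no such map with exactly one insertion in the complementary part. So $J_\cX$ is the restriction of $J_{\cY\times\cE}$.

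By the product formula \cite{AJT}, the GW classes of $\cY\times\cE$ are the products of those of the factors. As in \cite{Ka}, it follows that
\[
J_{\cY\times\cE}(\tau_1\otimes1+1\otimes\tau_2)=J_\cY(\tau_1)\otimes J_\cE(\tau_2).
\]
Thus $zI_\cY\otimes I_\cE$ is a family of points on Givental's cone of $\cY\times\cE$, with the usual change of sign of $z$.

Let $\mathbf f$ be any family on the cone, with tangent spaces $\mathsf T$. Then $\mathbf f\in z\mathsf T$, and $z$ times a derivative in the parameters preserves $z\mathsf T$. So $z\,\partial_{x_k}\partial_{m_j}\mathbf f\in\mathsf T$, and the flow of this operator preserves the cone \cite{CG,Gi}. Therefore $z\,I_\cY\odot I_\cE$ lies on the cone.

This series takes values in $\sA_\cX$, because $\odot$ pairs terms of equal parity. It is homogeneous of degree $0$ with $\deg s=0$. So it has the form $I_0(1+\tau/z+O(z^{-2}))$ with $\deg\tau=1$, which characterizes $I_0J_\cX(\tau,z)$ among points of the cone. The expansion of $\tau$ follows from \eqref{e:Emap}.
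\end{proof}

\subsection{The mirror isomorphism}
We can now prove Theorem~\ref{thm1}. The A--model in that statement is the trivial bundle with fiber $\sA_\cX$ and connection $\nabla_\mu=\partial_\mu+\mu*$. Its filtration is $F^{3-k}=\sA_\cX^{\deg\le k}$, and its polarization is $(-1)^{\deg\mu}(\mu,\mu')$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{t:K3} and Proposition~\ref{p:E}, the components of $I_\cY\odot I_\cE$ at $z=1$ are spanned by the $\Pi_\gamma\odot\Pi^E_{\gamma'}$. By Lemmas~\ref{l:periods} and~\ref{l:hadamard},
\begin{equation}\label{e:main}
\{\text{components of }J_\cX(\tau,1)\}=\{\text{periods of }\Theta/I_0\text{ on }\check X_s\}.
\end{equation}
The series $I_0$ and the components of $I_0\tau$ are periods, so they are holomorphic near $s=0$. For small $c$, the map $(w,c,s)\mapsto\tau$ is a local isomorphism along $s=0$, where it is Voisin's mirror map.

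Inverting it shows that the Taylor coefficients of $J_\cX$ in the twisted variables converge, and that their sum is holomorphic near the untwisted locus of a tube domain. After removing the factor $e^{t+t'}$, this sum is periodic under a lattice of real translations of the tube domain. Cauchy's estimates on a compact torus then show that the full series converges. So does $F_\cX$.

The Chen--Ruan ring $\sA_\cX$ is generated in degree one, and hence so is the quantum ring near the large radius limit. In particular the components of $J_\cX(\tau,1)$ span a space of dimension $\dim\sA_\cX=b_3(\check X)$. By \eqref{e:main}, there is a constant isomorphism $\mathsf M:\sA_\cX\to H^3(\check X,\CC)$ with $\mathsf M J_\cX=[\Theta]/I_0$. By \eqref{e:QDE}, the map
\[
\mu\longmapsto\mathsf M\,\partial_\mu J_\cX(\tau,1)
\]
is an isomorphism of flat bundles that sends $1$ to $[\Theta]/I_0$.

The derivatives of $1$ of order at most $k$ span $F^{3-k}$. By Griffiths transversality, they map into the Hodge filtration step $F^{3-k}H^3$. The ranks agree, so the filtrations correspond. For $k=1$, this says that the Kodaira--Spencer map is bijective. So the family is universal.

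Finally, the two polarizations differ by a flat automorphism. It preserves $F^3$, which is the orthogonal complement of $F^1$ for both forms. So it acts on $[\Theta]$ by one of its eigenvalues, which is constant. It acts by the same constant on all derivatives of $[\Theta]$, and these span $H^3$.
\end{proof}

The argument applies equally to Borcea's fourfolds \cite{Bo}.

\begin{cor}
Let $S_1$ and $S_2$ have types with mirrors, and let $\cX=[(S_1\times S_2)/\ZZ_2]$. Let $\check X$ be the crepant resolution of $(\check S_1\times\check S_2)/\ZZ_2$. There is a local identification of $H^2_{CR}(\cX,\CC)$ with the base of the universal deformation of $\check X$, under which the components of $J_\cX(\tau,1)$ are exactly the periods of a holomorphic 4-form.
\end{cor}

\begin{proof}
Replace $I_\cE$ by $I_{\cY_2}$. Replace $R_s$ by the square of $\sum s_{kl}f^{(k)}_1f^{(l)}_2$, where the $f^{(k)}$ are the bases dual to the coordinates $x_k$. Then \eqref{e:family} becomes $v^2-a^2=b_1b_2$, and blowing up $\{b_1=0,\ v=a\}$ resolves it. Formula \eqref{e:had} and Lemma~\ref{l:hadamard} are unchanged. In Lemma~\ref{l:periods}, the sphere is swept along a product of two loops. The proof applies to the nonempty open set of $s$ for which $a$ has no zero on this product, and this determines the Taylor series.

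The rest of $H_4(\check X)$ is spanned by products of divisors. These remain algebraic under deformation, so their periods vanish. This proves \eqref{e:main}. The period ratios $\tau$ are local coordinates, so the Kodaira--Spencer map is injective. It is bijective because $h^{3,1}(\check X)=r_1+r_2+N_1N_2$.
\end{proof}

\section{The Crepant Resolution}\label{sec:resolution}

It remains to pass from $\cX$ to $X$. We reduce to a toric instance of the crepant resolution conjecture of Bryan--Graber \cite{BG}.

Let $C$ run over the $4N$ singular curves of $\cX$. Each has a twisted class $\phi_C$ and an exceptional divisor $D_C\subset X$. In this section $t$ is an untwisted divisor class on $\cX$, and $q^\beta=e^{t\cdot\beta}$. We write points of $H^2_{CR}(\cX)$ and $H^2(X)$ as
\[
t+\sum x_C\phi_C\qquad\text{and}\qquad t-\tfrac12\sum\sigma_CD_C.
\]

\subsection{The local models}
Let $Z_C=\PP(K_{D_C}\oplus\cO)$, with sections $D_0$ and $D_\infty$ whose normal bundles are $K_{D_C}$ and $-K_{D_C}$. Let $\cZ_C$ be the orbifold obtained by contracting $D_0$ to $C$. Define
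\[
K_C(\rho,\sigma)=F_{Z_C}\big(t-\tfrac12\sigma D_0+\rho\,[\mathrm{pt}]\big),\qquad\cK_C(\rho,x)=F_{\cZ_C}\big(t+x\phi_C+\rho\,[\mathrm{pt}]\big),
\]
where $t$ is pulled back from $C$.

\begin{lem}\label{l:CRClocal}
These series converge near the large radius limits. There are constants $\sigma_0$ and $\sigma_1\ne0$, and a path from $\re\sigma\ll0$ to $\sigma_0$, along which $K_C$ continues holomorphically for small $q$ and $\rho$. At the end of the path, $K_C(\rho,\sigma_0+\sigma_1x)=\cK_C(\rho,x)$ up to a polynomial of degree at most two in $(t,x)$.
\end{lem}

\begin{proof}
If $C$ is rational, we may deform $D_C$ to $\PP^1\times\PP^1$. Then $Z_C$ and $\cZ_C$ are weak Fano toric orbifolds related by one crepant wall-crossing. By \cite{CIJ}, their quantum connections over $H^2$ are identified by analytic continuation, through a graded symplectic transformation that commutes with the common divisor classes. All nontrivial ages equal one, so the hard Lefschetz condition holds. Under this condition, the identification is an affine map of flat coordinates whose linear part is a graded isometry; see \cite[\S5]{CIT} and \cite[Theorem 9.1]{CR}.

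Both rings are generated by $H^2$. By the unfolding theorem of \cite{HM}, the identification extends to the big quantum products, which are holomorphic along the path. It is enough to apply that theorem over a small circle in the variable $q^C$, since the Laurent expansions have no negative powers. In the two series \eqref{e:I}, the corrections to the mirror map are multiples of $D_0$ and of $\phi_C$. So the affine map changes only the exceptional coordinate.

If $C$ has genus $g\ge1$, every rational curve lies in a fiber over $C$. Each potential is then the sum of $\rho$, $t\cdot C$ and $1-g$, each multiplied by a universal function of $\sigma$ or $x$. The same functions give the $q^0$ term in the rational case, so the claim follows from that case.
\end{proof}

\subsection{The global comparison}
We write $\crit$ for the value at the formal critical point. This is the usual way of expressing a sum over trees.

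\begin{lem}\label{l:glue}
There is a series $\tilde A(q,\kappa)$ in $q$ and $\kappa=(\kappa_C)$, vanishing at $q=0$, such that
\begin{equation}\label{e:glue}
F_X=\tfrac16t^3+\crit_{\kappa,\rho}\Big[\tilde A(q,\kappa)+\sum_C\big(K_C(\rho_C,\sigma_C)-\kappa_C\rho_C\big)\Big].
\end{equation}
The same formula gives $F_\cX$ when $K_C(\rho_C,\sigma_C)$ is replaced by $\cK_C(\rho_C,x_C)$. The coefficient of $q^\beta$ in $\tilde A$ is a polynomial in $\kappa$ of degree $O(\deg\beta)$.
\end{lem}

\begin{proof}
Deformation to the normal cone degenerates $X$ to $X\cup\bigsqcup Z_C$. Contracting the transforms of the $D_C$ in this family gives a degeneration of $\cX$ to $X\cup\bigsqcup\cZ_C$.

A relative map to $(X,\sum D_C)$ with total contact $d$ at $n$ points has virtual dimension $n-d$. So only free simple contacts contribute. Let $A(q,u)$ be the generating series of these invariants, with $u_C$ marking the contacts with $D_C$. It vanishes at $q=0$, and its coefficient of $q^\beta$ has degree $O(\deg\beta)$ in $u$. Let $G_C(p)$ be the relative potential of $(Z_C,D_\infty)$, with $p$ marking simple contacts at fixed points. The degeneration formula \cite{AF} reads
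\[
F_X=\tfrac16t^3+\crit_{u,p}\Big[A(q,u)+\sum\big(G_C(p_C)-u_Cp_C\big)\Big].
\]

Next degenerate $Z_C$ to the normal cone of $D_\infty$, and put all point insertions on the new component. That component is a copy of $Z_C$, taken relative to $D_0$. Consider a map to it with degree $n$ on $D_\infty$ and total contact $d$ at $n'$ points of $D_0$. Since $-K_{Z_C}=2D_\infty$, its virtual dimension is $2n-d+n'$. So it can pass through at most $n$ points. The total number of points equals the total degree on $D_\infty$. Hence every such map passes through exactly $n$ points and has free simple contacts.

We may assume that $-K_{D_C}$ is positive on every rational curve in $D_C$, by the deformation in Lemma~\ref{l:CRClocal}. Then $d<n$ unless the map lies in a fiber of $Z_C\to D_C$, and in that case only $n=1$ contributes. The generating series of these invariants is therefore $A_C(\rho,u)=\rho u+\sum_{d<n}c_{nd}(q)\rho^nu^d$, and
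\[
K_C(\rho)=\crit_{u,p}\big[A_C(\rho,u)+G_C(p)-up\big].
\]

Both displayed formulas hold for $\cX$ and $\cZ_C$, with the same $A$ and $A_C$. Now put
\[
\tilde A(q,\kappa)=\crit_{u,\rho}\Big[A(q,u)-\sum\big(A_C(\rho_C,u_C)-\rho_C\kappa_C\big)\Big].
\]
Substitute this into \eqref{e:glue}. The variables $\kappa$ identify the two copies of $\rho$, and varying $\rho$ then identifies the two copies of $u$. The terms $A_C$ cancel, and we recover the first formula.

For the degree bound, give $u$ and $\kappa$ weight $1$, give $\rho$ weight $-1$, and give $q^\beta$ weight $-c\deg\beta$ with $c$ large. All terms in the definition of $\tilde A$ have weight at most zero, and so does their critical value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1} and Lemma~\ref{l:CRClocal}, $F_\cX$ and the $\cK_C$ converge. At the critical point in the formula for $F_\cX$ we have
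\[
\partial_{x_C}F_\cX=\partial_x\cK_C(\rho_C,x_C),\qquad\kappa_C=\partial_\rho\cK_C(\rho_C,x_C).
\]
The derivative $\partial_\rho\partial_x\cK_C$ is nonzero at $q=\rho=x=0$. Indeed, it counts the line in the fiber $\PP(1,1,2)$ that joins the singular point to a general point. By the implicit function theorem, $\rho$ and $\kappa$ are convergent series in $(q,x)$, and $(q,x)\mapsto(q,\kappa)$ is invertible at the origin. Hence $\tilde A$ converges near the origin. By the degree bound, it converges for $\kappa$ in any bounded set once $q$ is small enough.

Now let each $\sigma_C$ move along the path of Lemma~\ref{l:CRClocal}. The critical point in \eqref{e:glue} solves $\rho=\partial_\kappa\tilde A(q,\partial_\rho K)$, and the right side vanishes at $q=0$. So for small $q$ this point is holomorphic along the whole path. At the start, this proves that $F_X$ converges. At the end, Lemmas~\ref{l:CRClocal} and~\ref{l:glue} give $F_X=F_\cX$ with $\sigma_C=\sigma_0+\sigma_1x_C$, up to terms of degree at most two. The A--model variation of a Calabi--Yau threefold is determined by the third derivatives of its potential on $H^2$. So the last assertion follows from Theorem~\ref{thm1}.
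\end{proof}

\end{document}
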